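\documentclass[aps,pre,reprint,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\W}{\langle\mathcal{W}\rangle}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KL}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Reliability and dissipation of the NOT operation: a nearly optimal protocol and lower bounds on the work}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The momentum-based NOT operation demonstrated by Dago and Bellon costs a work $\pi\B/Q$, where $Q$ is the quality factor of the memory and $\B$ its barrier, energies being counted in units of $k_BT_0$. We show that reliability can be much cheaper. For large $Q$ and $\B$ we construct a protocol that flips the same memory, without stiffening it, with error probability at most $e^{-\B}$ and mean work $O(\B/Q^2+\ln Q/Q)$. It lets hot trajectories escape to auxiliary wells, where they keep their logical value. We also prove that every reliable protocol respecting the same stiffness limit costs at least about $2\ln2/Q$, however slow it is. Among protocols of polynomial duration, ours is optimal within a factor $O(\ln Q)$, and within a constant factor when $\B\gg Q\ln Q$. The quality factor needed to stay below Landauer's bound thus scales as $\sqrt\B$ instead of $\B$.
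\end{abstract}
\maketitle

Erasing a bit at temperature $T_0$ merges two logical states into one, and costs at least Landauer's bound $k_BT_0\ln2$~\cite{Landauer,Berut,Dago2021}. The NOT operation only exchanges the two states, so that the second law alone assigns no cost to it. In a one-dimensional memory, however, the two states have to pass through each other. They can only be told apart by their velocities at that moment, and these velocities are subject to friction. We ask how much work a reliable exchange really requires.

Ray \textit{et al.}~\cite{Ray2021} proposed to perform the exchange by replacing the double well with a harmonic well during half a period. The idea has been developed in simulations of superconducting circuits, for one bit~\cite{Ray2023} and recently for two~\cite{Tang}. Dago and Bellon~\cite{DagoBellon} realized it with a cantilever, and showed that it costs $\pi\B/Q$ for a barrier $\B$ and a quality factor $Q\gg1$. To our knowledge no better scaling has been obtained. The known lower bounds do not say whether one is possible. Those based on optimal transport vanish for slow operations~\cite{Aurell,Dechant,Sanders,Klinger}, and the divergent cost of accuracy found for time-symmetric protocols~\cite{Riechers} does not arise for an operation that is its own inverse.

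In this Letter, we lower the cost from $\pi\B/Q$ to $O(\B/Q^2+k_BT_0\ln Q/Q)$, with the same memory and an error probability as small as its Boltzmann factor, and we show that this is close to the best possible. We first define the allowed operations and describe the protocol. We then identify the irreversibility that no protocol can avoid, and end with the consequences for the design of a gate. All results are analytical, and the longer proofs are in the appendices.

We use the memory of Ref.~\onlinecite{DagoBellon}, in units where the mass, the stiffness of the wells and $k_BT_0$ equal one. With $\Gamma=1/Q$, the dynamics is
\begin{equation}\label{langevin}
dx=v\,dt,\qquad dv=[F(x,t)-\Gamma v]\,dt+d\xi ,
\end{equation}
where $\xi/\sqrt{2\Gamma}$ is a standard Brownian motion and $F=-\partial_xU$. Before $t=0$ and after $t=\tau$, the potential is $U_1=\frac12(|x|-X)^2$, whose barrier is $\B=X^2/2$. The input $b$ is a fair bit. The memory starts in the Gibbs state of $U_1$, conditioned on $x<0$ for $b=0$ and on $x>0$ for $b=1$. The protocol $U(x,t)$ does not depend on $b$. We write $\eps_b$ for the probability that $x(\tau)$ has the same sign as $x(0)$ given $b$, and $\eps=(\eps_0+\eps_1)/2$. With $H_1=v^2/2+U_1$, the first law gives the mean work~\cite{Seifert}:
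\begin{equation}\label{firstlaw}
\W=\langle H_1(\tau)-H_1(0)\rangle+\Gamma\int_0^\tau\big(\langle v^2\rangle-1\big)\,dt .
\end{equation}

Since a stiffer trap has a larger quality factor, the stiffness has to be limited for the comparison to be fair. We call a protocol \emph{admissible} if $\partial_x^2U\le1$, that is, if
\begin{equation}\label{admissible}
F(x,t)+x\quad\text{is nondecreasing in }x .
\end{equation}
The force is taken piecewise smooth with bounded slope, with finitely many jumps at fixed times or along curves $x(t)$. Its shape is otherwise arbitrary, and cusps like that of $U_1$ are allowed.

The protocol of Ref.~\onlinecite{DagoBellon} is admissible. It sets $F=-x$ for a time $\pi/\Omega$, where $\Omega=\sqrt{1-\Gamma^2/4}$. This \emph{swap} acts as
\begin{equation}\label{swap}
(x,v)\mapsto-\mu\,(x,v)+\text{noise},\qquad \mu=e^{-\pi\Gamma/2\Omega},
\end{equation}
and costs $2\B(1-\mu)\simeq\pi\B/Q$.

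One could bring the wells closer before the swap to save work, but the thermal tails of the two states would then overlap. Our protocol removes these tails, in the manner of evaporative cooling~\cite{Ketterle}. Each well is turned into a shallow pocket, with a deep drain on its outer side. A hot trajectory falls into the drain within one period and keeps the sign of its position. It is still flipped correctly, because Eq.~\eqref{swap} holds at any amplitude. An error now requires the noise to act within about one period, rather than over the relaxation time $\sim Q$. On this short time scale, a fluctuation of probability $e^{-\B}$ has a size $\sqrt{\B/Q}$ instead of $\sqrt\B$. The pocket only has to be deep enough to make the mean cost of the escapes negligible.

To make this precise, we take an odd force, given for $x>0$ by
\begin{equation}\label{force}
F(x,t)=\ddot a+\Gamma\dot a-(x-a)+c\,\ind_{x>a+r}.
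\end{equation}
The pocket is centered at $a(t)$ and has its lip at $a+r$. When $c(t)>r$, the drain is centered at $a+c$. The first two terms carry a thermal state along without exciting it~\cite{Gomez,Torrontegui}. Like the virtual potential of Ref.~\onlinecite{DagoBellon}, this landscape adds a piecewise constant force to the natural restoring force $-x$. Its parameters are
\begin{equation}\label{param}
\begin{gathered}
r=4\sqrt{\ln(Q\B)},\qquad \delta=C_1\sqrt{\B/Q},\\
a_0=2r+16\delta,\qquad G=\lambda\sqrt{Q\B},\\
A=KX,\qquad \nu=(1+\B/Q)/X ,
\end{gathered}
\end{equation}
where $C_1,\lambda,K\ge1$ are numerical constants fixed in Appendix~\ref{app:error}.

\begin{table}[t]
\caption{The six stages of the protocol. In stages 4 to 6 the applied force is $\mu F(x/\mu,t)$, with $F$ given by Eq.~\eqref{force}.}
\label{stages}
\begin{ruledtabular}
\begin{tabular}{lll}
Stage & Position $a$ & Offset $c$\\ \hline
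1. Separate & $X\to A$ & $0$\\
2. Approach & wait, then $A\to a_0$ & $r+G$\\
3. Swap & \multicolumn{2}{l}{$F=-x$ for a time $\pi/\Omega$}\\
4. Separate & $a_0\to A$ & $r+G$\\
5. Close the drain & $A$ & $r+G\to r$\\
6. Return & wait, then $A\to X/\mu$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

The sequence is given in Table~\ref{stages}. Each move of $a$ is made at speed $\nu$, with one unit of time of uniform acceleration or deceleration at either end. The wait lasts $5$ in stage 2 and $2Q\ln(KX^3)$ in stage 6. In stage 5, $\dot c=-\Gamma c/32$. After the swap the whole landscape is contracted by $\mu$ to follow the damping, so that stage 6 ends on $U_1$.

Our main result is the following, where $C$ denotes positive numerical constants that may change from line to line. \emph{There are constants $Q_0$ and $C_0$ such that, for all $Q\ge Q_0$ and $\B\ge C_0\ln Q$, this protocol is admissible and satisfies}
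\begin{subequations}\label{main}
\begin{align}
\eps&\le e^{-\B},\label{mainerr}\\
\W&\le C\Big(\frac{\B}{Q^2}+\frac{\ln Q}{Q}\Big),\label{mainwork}\\
\tau&\le C\,Q\ln(Q\B).\label{maintime}
\end{align}
\end{subequations}
\emph{Moreover, with probability at least $1-2e^{-\B}$ the memory ends in the correct well with an energy below the barrier.}

The proof is in Appendices~\ref{app:error} and~\ref{app:work}. The swap dissipates about $\pi a_0^2/2Q$, which is the formula of Ref.~\onlinecite{DagoBellon} with $a_0$ in place of $X$. The four moves add at most $4K(1+\B/Q)/Q$, and the escapes $O(1/Q)$. The work is thus divided by a factor of order $\min(Q,\B/\ln Q)$, which can be arbitrarily large.

We now turn to the irreversibility common to all admissible protocols. For lower bounds we may assume that $F$ is smooth in $x$. Indeed, smoothing preserves Eq.~\eqref{admissible} and changes $F$ by a bounded function that tends to zero almost everywhere. The path laws then converge by Girsanov's theorem, with bounded moments, and so do $\eps$ and $\W$.

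Let $\rho_b(x,v,t)$ be the density for input $b$, and $j_b=v+\partial_v\ln\rho_b$. The entropy production for this input is $\Sigma_b=\Gamma\int_0^\tau\langle j_b^2\rangle dt$, and we set $\Sigma=(\Sigma_0+\Sigma_1)/2$. The work is $\Sigma_b$ plus the change of the relative entropy $\KL(\rho_b\|\rho_{\rm eq})$, where $\rho_{\rm eq}$ is the Gibbs state of $U_1$~\cite{Seifert,Sanders}. This relative entropy starts at $\ln2$. Keeping only the sign of $x$ shows that it ends at or above $\ln2-h(\eps_b)$, with $h(\eps)=-\eps\ln\eps-(1-\eps)\ln(1-\eps)$. Since $h$ is concave,
\begin{equation}\label{secondlaw}
\W\ge\Sigma-h(\eps).
\end{equation}

To bound $\Sigma$, we compare the memory with a fictitious one that has the same initial state, temperature and protocol, but the critical damping $\Gamma=2$. Such a dynamics preserves an order between trajectories, a property known for deterministic oscillators~\cite{Baesens}. To see it here, run both inputs with the same noise, starting from opposite positions and equal velocities. Let $\Delta=x_1-x_0$ and $q=\Delta+\dot\Delta$. By Eq.~\eqref{admissible}, $F(x_1,t)-F(x_0,t)+\Delta=\kappa(t)\Delta$ with $\kappa\ge0$, hence
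\begin{equation}
\dot\Delta=-\Delta+q,\qquad\dot q=\kappa\Delta-q .
\end{equation}
The off-diagonal coefficients are nonnegative and $\Delta(0)=q(0)>0$, so that $\Delta$ stays positive. The two outputs are never both correct: the fictitious memory succeeds with probability at most $\frac12$.

On the other hand, the two memories can only differ if the real one produces entropy. The real density obeys
\begin{equation}
\partial_t\rho_b=-v\partial_x\rho_b-F\partial_v\rho_b+\Gamma\partial_v(\rho_bj_b),
\end{equation}
and the fictitious density $\tilde\rho_b$ obeys the corresponding equation with damping 2. Set $\psi=\partial_v\ln(\rho_b/\tilde\rho_b)$. The Hamiltonian terms conserve the relative entropy, and an integration by parts of the others gives
\begin{align}
\frac{d}{dt}\KL(\rho_b\|\tilde\rho_b)&=(2-\Gamma)\langle j_b\psi\rangle-2\langle\psi^2\rangle\nonumber\\
&\le\frac{(2-\Gamma)^2}{8}\langle j_b^2\rangle .
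\end{align}
Averaged over $b$, the final relative entropy is thus at most $(2-\Gamma)^2\Sigma/8\Gamma$. It is also at least $\ln2-h(\eps)$ when $\eps\le\frac12$, because success has probability $1-\eps$ in one memory and at most $\frac12$ in the other. With Eq.~\eqref{secondlaw} we obtain that, \emph{for $Q>\frac12$, every admissible protocol with $\eps\le\frac12$ obeys}
\begin{equation}\label{floor}
\W\ge\frac{8Q}{(2Q-1)^2}\big[\ln2-h(\eps)\big]-h(\eps).
\end{equation}
The duration does not appear. A gate with $h(\eps)\ll1/Q$ pays at least a fraction of about $2/Q$ of Landauer's bound, although it is logically reversible.

Reliability has an additional price. We prove in Appendix~\ref{app:lower} that, \emph{for $Q\ge1$, every admissible protocol with $\eps\le\frac18$ obeys}
\begin{equation}\label{price}
\W\ge\frac{\ln(1/\eps)}{C\,Q^2}-\frac{\ln(2+\tau)}{Q}-h(\eps).
\end{equation}
The reason is that two trajectories which cross slowly can be merged by a weak force, and the bath sometimes supplies this force.

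Speed has a price too, by the usual transport argument~\cite{Dechant,Sanders}. For $b=1$ take $\phi(x)=\min[\max(x,0),X]$, and for $b=0$ its mirror image. Then $|d\langle\phi\rangle/dt|=|\langle\phi'j_b\rangle|\le\langle j_b^2\rangle^{1/2}$, while $\langle\phi\rangle$ falls from at least $X-\frac12$ to at most $\eps_bX$. The Cauchy--Schwarz inequality and Eq.~\eqref{secondlaw} give
\begin{equation}\label{speed}
\W\ge\frac{\big[(1-\eps)X-\frac12\big]_+^2}{Q\tau}-h(\eps),
\end{equation}
which is close to $2\B/Q\tau$ for a reliable gate.

These bounds locate the optimum. Take $Q\ge Q_0$ and $\B\ge C_0\ln Q$, and let $\mathcal W_{\min}$ be the infimum of the work over admissible protocols with $\eps\le e^{-\B}$ and $\tau\le(Q\B)^2$. Any larger fixed power would do. Since $h(e^{-\B})\ll Q^{-2}$, Eqs.~\eqref{main}, \eqref{floor} and \eqref{price} give $\mathcal W_{\min}\ge1/Q$ and, for a large enough constant $C'$,
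\begin{equation}\label{sharp}
\frac1C\,\frac{\B}{Q^2}\le\mathcal W_{\min}\le C\,\frac{\B}{Q^2}\qquad\text{if }\B\ge C'Q\ln Q .
\end{equation}
For smaller $\B$, Eq.~\eqref{mainwork} is $O(\ln Q/Q)$, so that our protocol is within a factor $O(\ln Q)$ of the optimum. It follows that the largest barrier that can be flipped below Landauer's bound, with error $e^{-\B}$, is of order $Q^2$. For the half-period protocol it is of order $Q$. The longer duration is unavoidable: by Eq.~\eqref{speed}, a work of order $\B/Q^2$ requires $\tau\gtrsim Q$, which Eq.~\eqref{maintime} matches up to a logarithm.

The gain is one of scaling, and our constants are large. We claim no saving at the parameters of Ref.~\onlinecite{DagoBellon}, $Q=100$ and $\B=14$. There, Eq.~\eqref{floor} gives $\W\ge0.0139\,k_BT_0$ for $\eps\le10^{-6}$, to be compared with the measured $0.46\,k_BT_0$. The protocol also assumes exact control, and its drain needs a force step larger than the one in $U_1$ by a factor of order $\sqrt Q$. Whether the logarithms in Eqs.~\eqref{mainwork} and~\eqref{price} can be removed remains open.

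In conclusion, the two logical states do not have to stay far apart during a reliable bit flip, provided that their thermal tails are stored elsewhere. At high reliability, each factor $e$ gained on the error probability then costs a work of order $k_BT_0/Q^2$ instead of $k_BT_0/Q$, and this order is optimal for polynomial durations. A cost of order $k_BT_0/Q$ remains for every reliable protocol of limited stiffness, so that slowing down cannot make the one-dimensional NOT operation thermodynamically reversible.

\appendix

\section*{APPENDIX}

We first show that the protocol meets its error target, then compute its work, and finally derive the lower bound \eqref{price}.

\section{Reliability of the protocol}\label{app:error}

The constants are chosen in the order $C_1$, $C_2$ (defined below), $\lambda$, $K$, and finally $Q_0$ and $C_0$. Taking the last two large ensures that $4\le r\le\sqrt\B$, $\delta\le\sqrt\B$ and $\mu^2\ge7/8$, and makes the terms written $o(1)$ as small as needed.

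Each move lasts at most $A/\nu+1\le2KQ+1$, and stage 5 lasts $32Q\ln(1+G/r)$. This proves Eq.~\eqref{maintime}, and we may assume $1+\tau\le\min[(Q\B)^2,e^{\B/2}]$. The force \eqref{force} has slope $-1$. It jumps by $c\ge0$ at the lips, and by $2(a+\Gamma\dot a+\ddot a)\ge2(a_0-2\nu)>0$ at the origin, since $\nu\le1+\delta$. The protocol is therefore admissible. By symmetry we consider only $b=1$.

\subsection{Motion in the frame of the pocket}

Define $y$ by $x=a+y$ before the swap and by $x=-\mu(a+y)$ after it. Let $u=\dot y$ and $z=(y,u)$. As long as $y>-a$,
\begin{equation}\label{model}
dy=u\,dt,\qquad du=(-y+c\,\ind_{y>r}-\Gamma u)\,dt+d\hat\xi ,
\end{equation}
where $d\hat\xi=d\xi$ before the swap and $d\hat\xi=-d\xi/\mu$ after it. We cut the swap out of the time axis. By Eq.~\eqref{swap}, it reduces to a single kick $z\mapsto z+\zeta$ due to the noise alone. We define $z$ by Eq.~\eqref{model} and this kick for all values of $y$. If this process satisfies $y>-a$ throughout, it describes the real trajectory and the output is correct.

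We use the norm $\|z\|^2=y^2+\Gamma yu+u^2$. It satisfies $|y|,|u|\le\|z\|/\Omega\le2\|z\|$, and $\|z\|$ decays exactly as $e^{-\Gamma t/2}$ for the free damped oscillator.

Let $\eta$ be the stationary solution of $\ddot\eta+\Gamma\dot\eta+\eta=\dot\xi$ in the original time. At each time, $\eta$ and $\dot\eta$ are independent standard Gaussians. We take $z(0)=(\eta,\dot\eta)(0)$ unless $\eta(0)\le-X$. In that case, of probability $o(1)e^{-\B}$, we draw $z(0)$ afresh from the initial law. By Rice's formula~\cite{Rice}, the mean number of downward zero crossings of $\ell(t)\pm\eta(t)$, for a $C^1$ curve $\ell$, is at most
\begin{equation}\label{rice}
\int e^{-\ell^2/2}\Big(\frac1{2\pi}+\frac{|\dot\ell|}{\sqrt{2\pi}}\Big)dt .
\end{equation}
In particular, for a constant $\ell$,
\begin{equation}\label{rice2}
P\big(\textstyle\sup_{[0,\tau]}|\eta|\ge\ell\big)\le(1+\tau)e^{-\ell^2/2}.
\end{equation}

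Let $\mathcal N$ be the event on which the following hold.
\begin{enumerate}
\item[(i)] The kick satisfies $\|\zeta\|\le\delta/2$. On every interval of length at most 4, the increment of $\hat\xi$ is at most $\delta$ in absolute value, and the response of the linear oscillator to the noise and kick received in that interval has norm at most $\delta/2$.
\item[(ii)] $|\eta|\le2X$ at all times, and $\|(\eta,\dot\eta)\|\le2X$ at the start of stages 2 and 6.
\end{enumerate}
After an integration by parts, each quantity in (i) is at most $C\omega$, where $\omega=\sup_{|t-s|\le4}|\xi(t)-\xi(s)|$. The reflection principle and a union bound give $P(\omega>\ell)\le C(1+\tau)e^{-Q\ell^2/C}$. We can therefore fix $C_1$ so that (i) fails with probability at most $e^{-2\B}$. With Eq.~\eqref{rice2} and the Gaussian tail bound for (ii), $\mathcal N$ fails with probability $O(e^{-2\B})$.

\subsection{A bound on the energy}

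We use the energy corrected by a position--velocity term, as is customary for Langevin dynamics~\cite{Mattingly}:
\begin{equation}\label{H}
\HH=\tfrac12\|z\|^2-c\,\big(y-r+\tfrac12\Gamma u\big)\ind_{y>r}.
\end{equation}
Let $N=\|z\|$ for $y\le r$, and $N=\|z-(c,0)\|$ for $y>r$. Then
\begin{equation}\label{HN}
2\HH=N^2+\big[r^2-(c-r)^2\big]\ind_{y>r}.
\end{equation}
We claim that there is a constant $C_2$, independent of $\lambda$ and $K$, such that
\begin{equation}\label{energy}
\HH\le E\equiv C_2\lambda\B\qquad\text{throughout stages 2 to 5,}
\end{equation}
except with probability $o(1)e^{-\B}$.

The point $(r,0)$ is almost surely never visited. This is true for integrated Brownian motion~\cite{McKean} and carries over by Girsanov's theorem. The lip is thus crossed finitely many times, outward with $u>0$ and inward with $u<0$. In both cases $\HH$ jumps by $-\Gamma c|u|/2\le0$.

Between crossings, the deterministic motion at fixed $c$ changes $\HH$ at the rate $-\Gamma N^2/2$. We also have $|\partial_u\HH|\le N$ and $\partial_u^2\HH=1$, and the variance of $\hat\xi$ per unit time is at most $4\Gamma$. By It\^o's formula, the drift of $e^{\HH/8}$ is at most
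\begin{equation}\label{drift}
\frac{\Gamma}{8}e^{\HH/8}\Big[-\frac{N^2}4+2+\frac{c}{32}(N+c-r)\ind_{y>r}\Big].
\end{equation}
The last term bounds $\dot c\,\partial_c\HH$, since $|y-c+\Gamma u/2|\le N$ for $y>r$.

If $\HH\ge r^2$, Eq.~\eqref{HN} gives $N\ge r\ge4$, and also $N\ge c-r$ when $y>r$. The bracket is then at most $2-N^2/8\le0$. If $\HH<r^2$, the drift is at most $\Gamma(r+G)^2e^{r^2/8}$, whose integral over the protocol is below $e^{\B}$. Consider a period without kick that starts with $\HH\le E_0$, where $E_0\ge0$. By the maximal inequality for nonnegative supermartingales,
\begin{equation}\label{doob}
P(\sup\HH\ge E_0+32\B)\le\frac{e^{E_0/8}+e^{\B}}{e^{E_0/8+4\B}}\le2e^{-3\B}.
\end{equation}

At the start of stage 2, $z=(\eta,\dot\eta)$ unless the initial state was redrawn. On $\mathcal N$ this gives $\HH\le4\B+4\Gamma GX\le5\B$. By Eq.~\eqref{doob} we may assume $\HH\le37\B$ until the kick, so that $\|z\|\le4G$ just before it.

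The kick changes the continuous part $\frac12\|z\|^2-c(y-r)_+$ of $\HH$ by at most $CG\delta=CC_1\lambda\B$. The remaining part $-\frac12\Gamma cu\ind_{y>r}$ changes by at most $\Gamma G\delta$ if the kick does not cross the lip. If it does, then $|y-r|\le\delta$ beforehand, and Eq.~\eqref{H} gives
\begin{equation}
\tfrac12\|z\|^2\le37\B+2G\delta+\Gamma G|u| .
\end{equation}
Hence $|u|\le C\sqrt{\lambda\B}$, and the remaining part is at most $C\lambda^{3/2}\B/\sqrt Q\le\B$ in absolute value. In all cases $\HH\le C\lambda\B$ after the kick, with $C$ independent of $\lambda$ and $K$. A second use of Eq.~\eqref{doob} proves the claim.

By Eq.~\eqref{HN}, the bound \eqref{energy} implies
\begin{subequations}
\begin{align}
y&\ge-2\sqrt{2E}&&\text{in stages 2 to 5,}\label{crude}\\
N&\le G+E/G&&\text{for $y>r$ in stages 2 and 4.}\label{outer}
\end{align}
\end{subequations}

\subsection{Protection by the drain}

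We fix $\lambda>9(5C_1+C_2)$. Assuming $\mathcal N$ and Eq.~\eqref{energy}, we show that
\begin{equation}\label{protect}
y>-a_0
\end{equation}
from the end of the wait in stage 2 to the end of stage 4. Suppose that $y(t_0)\le-a_0$ at such a time. We follow the trajectory backward for less than 5 units of time, during which $c=r+G$.

\textit{The trajectory has just entered the pocket at high speed.} While $y\le r$ and $0\le t-s\le\pi/\Omega$, the motion is linear:
\begin{equation}\label{linear}
y(t)=\alpha\,y(s)+\beta\,u(s)+n,
\end{equation}
with $|\alpha|\le1$, $0\le\beta\le1$ and $|n|\le\delta$. For $t-s=\pi/\Omega$ we have $\alpha=-\mu$ and $\beta=0$. A half period spent in $y\le r$ would thus give $y(t_0)\ge-r-\delta$, which is excluded. The last entry into $y\le r$ therefore occurs at some $t_1\ge t_0-\pi/\Omega$, possibly through the kick. Just after $t_1$ we have $|y|\le r+\delta$, and Eq.~\eqref{linear} requires $u\le-a_0+r+2\delta$. Just before $t_1$,
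\begin{equation}
r\le y\le r+\delta,\qquad u\le-r-13\delta .
\end{equation}

\textit{It came from the drain.} Go back from $t_1$ for at most one unit of time, as long as $y<r+3\delta$ and $u<0$. The force is at least $-r-3\delta$, the friction force is positive, and the noise and the kick together change $u$ by at most $2\delta$. Hence $u\le-8\delta$ on this interval, and the condition $u<0$ cannot be the one that ends it. At this speed $y$ would vary by at least $7\delta$ in one unit of time. There is thus a time $t_2>t_1-1$ just before which
\begin{equation}\label{t2}
r+3\delta\le y\le r+4\delta,\qquad u\le-7\delta .
\end{equation}

\textit{Friction forbids this return.} Go back from $t_2$ for a time $\frac14$. As long as $u<0$ we have $y\ge r+2\delta$. Equation~\eqref{outer} then gives $|u|\le2G$, so that $y\le r+5\delta+G/2\le c$. The force $c-y$ and the friction force are nonnegative, hence $u\le-5\delta$. The condition $u<0$ therefore persists, and the whole interval is spent in the drain, where the motion is linear. Using Eq.~\eqref{outer} at its beginning, we find just before $t_2$
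\begin{equation}
G-4\delta\le N\le e^{-\Gamma/8}(G+E/G)+\delta .
\end{equation}
The left inequality follows from Eq.~\eqref{t2}, because $y-c$ and $u$ have the same sign. Since $1-e^{-\Gamma/8}\ge\Gamma/9$, we get $\Gamma G/9\le5\delta+E/G$. Dividing by $\sqrt{\B/Q}$ gives $\lambda/9\le5C_1+C_2$, a contradiction. This proves Eq.~\eqref{protect}.

\subsection{Error probability}

In stage 1, $y=\eta$ and $a(t)\ge X+\nu(t-1)_+$. Therefore
\begin{equation}
\int e^{-a^2/2}dt\le e^{-\B}\Big(1+\frac1{X\nu}\Big)\le2e^{-\B},
\end{equation}
while $\int e^{-a^2/2}\dot a\,dt\le e^{-\B}/X$. By Eq.~\eqref{rice}, $y$ reaches $-a$ in this stage with probability at most $[1/\pi+o(1)]e^{-\B}$.

For $K$ large enough, Eq.~\eqref{crude} gives $y>-A$ during the wait of stage 2 and during stage 5. Equation~\eqref{protect} covers the time in between, since $a\ge a_0$.

Stage 5 ends with $c=r$, so that $\|z\|\le\sqrt{2E}+r$. In stage 6 the motion is linear, and the difference $z+(\eta,\dot\eta)/\mu$ decays freely. Its initial norm is at most $\sqrt{2E}+r+3X$, which is below $(K-3)X/2$ for $K$ large enough. With (ii), this gives $y>-A$ during the wait. After the wait, both components of the difference are at most $X^{-2}$. A failure during the last move then requires $\mu a-X^{-2}-\eta$ to reach zero. The computation of stage 1, reversed in time, bounds its probability by $[1/\pi+o(1)]e^{-\B}$.

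Adding all the contributions gives $\eps\le[2/\pi+o(1)]e^{-\B}$, which proves Eq.~\eqref{mainerr}. Outside these failure events, the final $(x+X,v)$ is within $O(X^{-2})$ of the standard Gaussian vector $(\eta,\dot\eta)$. An energy above $\B$ thus has an additional probability of at most $[1+o(1)]e^{-\B}$, and the total is below $2e^{-\B}$.

\section{Work of the protocol}\label{app:work}

Let $x_D(t)$ be the noiseless trajectory starting at rest from $X$. It equals $a$ before the swap and $-\mu a$ after it. During the swap it loses to friction the energy $(1-\mu^2)a_0^2/2\le2\Gamma a_0^2$. Each move contributes at most $\nu A$ to $\int\dot x_D^2dt$. Hence
\begin{equation}\label{WD}
\mathcal W_D\equiv\Gamma\int_0^\tau\dot x_D^2\,dt\le\frac{2a_0^2}{Q}+\frac{4K}{Q}\Big(1+\frac\B Q\Big).
\end{equation}

If $|\eta|<\mu r$ at all times, the real trajectory is exactly $x_D+\eta$, and $H_1=(\eta^2+\dot\eta^2)/2$ at both ends. If these expressions held always, Eq.~\eqref{firstlaw} would give $\W=\mathcal W_D$ by stationarity of $\eta$. By Eq.~\eqref{rice2}, the exceptional event has probability
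\begin{equation}
p\le(1+\tau)e^{-\mu^2r^2/2}\le(Q\B)^{-5}.
\end{equation}

To bound its contribution, note that the applied force differs from $-x$ by at most $CG$ everywhere. The response of the damped oscillator to such a forcing is at most $CQG$. On every trajectory, we thus have $|x|+|v|\le CQG+Z(t)$, where $Z$ comes from the noise and the initial fluctuation and satisfies $\langle Z^4\rangle\le C$. The same holds for $x_D+\eta$. By the Cauchy--Schwarz inequality, the exceptional event changes each average in Eq.~\eqref{firstlaw} by at most $C(Q^2G^2p+\sqrt p)$. Therefore
\begin{equation}
\W-\mathcal W_D\le C(1+\Gamma\tau)\big(Q^3\B\,p+\sqrt p\big)\le\frac CQ .
\end{equation}
Finally, $a_0^2\le C[\ln(Q\B)+\B/Q]$ and $\ln\B\le\ln Q+\B/Q$. With Eq.~\eqref{WD}, this proves Eq.~\eqref{mainwork}.

\section{Minimal cost of reliability}\label{app:lower}

We use a coupling by change of measure, a method applied to kinetic diffusions in Ref.~\onlinecite{Guillin}. The difficulty here is that Eq.~\eqref{admissible} bounds the slope of the force on one side only.

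Run both inputs with the real damping $\Gamma\le1$ and the same noise, from opposite positions and equal velocities. Their distance $\Delta=x_1-x_0$ obeys
\begin{equation}\label{Delta}
\ddot\Delta+\Gamma\dot\Delta+\Delta=R\equiv F(x_1,t)-F(x_0,t)+\Delta ,
\end{equation}
and $R\ge0$ whenever $\Delta\ge0$.

\subsection{A small dissipation implies a slow approach}

By the Gaussian logarithmic Sobolev inequality~\cite{Gross}, applied at fixed $x$, the relative entropy of the velocity distribution with respect to the standard Gaussian is at most $\langle j_b^2\rangle/2$. Set $w^2=4\ln(2+\tau)$ and $\varphi=(v^2-w^2)_+/4$. The Gaussian average of $e^\varphi$ is at most $1+\sqrt2/(2+\tau)$. The variational formula for the relative entropy then gives
\begin{equation}
\langle\varphi\rangle\le\tfrac12\langle j_b^2\rangle+\frac{\sqrt2}{2+\tau}.
\end{equation}
Hence $Y=\sum_b\int_0^\tau(v_b^2-w^2)_+dt$ has a mean of at most $4Q\Sigma+12$.

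Let $\mathcal E$ be the event that $Y\le8Q\Sigma+24$ and that both outputs are correct. By Markov's inequality, $P(\mathcal E)\ge\frac12-2\eps\ge\frac14$. On $\mathcal E$, the squared variation of $\Delta$ over any interval of length at most $\frac32$ is bounded by $3\int(v_0^2+v_1^2)dt\le3(3w^2+Y)\le L^2/4$, where
\begin{equation}\label{L}
L=24\sqrt{Q\Sigma+\ln(2+\tau)} .
\end{equation}

Let $t_1$ be the first time at which $\Delta\le L$. On $\mathcal E$ it exists, since $\Delta(\tau)<0$. If $t_1>0$, then $\Delta\ge L/2$ during the next $\frac32$ units of time. If $t_1=0$, the ratio $\theta=\dot\Delta/\Delta$ starts from zero and obeys $\dot\theta\ge-1-\theta^2$ whenever it is negative, so that $\theta\ge-\tan t$ for $t<\pi/2$. In both cases $t_1+\frac32<\tau$, and $0<\Delta\le3L/2$ on $[t_1,t_1+\frac32]$.

For $t$ in $J=[t_1+\frac12,t_1+1]$, solving Eq.~\eqref{Delta} forward and backward with $R\ge0$ gives
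\begin{equation}
\Delta(t\pm\tfrac12)\ge\alpha_\pm\Delta(t)\pm\beta_\pm\dot\Delta(t),
\end{equation}
where $\alpha_\pm>0$ and $\beta_\pm=e^{\mp\Gamma/4}\sin(\Omega/2)/\Omega>\frac13$. Thus $|\dot\Delta|\le9L/2$. Combining this with the two cases above, and integrating Eq.~\eqref{Delta}, we have on $J$
\begin{equation}\label{calm}
|\dot\Delta|\le5L,\qquad\dot\Delta\ge-9\Delta,\qquad\int_JR\,dt\le13L .
\end{equation}

\subsection{A weak force merges the trajectories}

Let $x_*$ coincide with $x_1$ until the beginning of $J$, and then feel an additional force $f$, with the same noise. Write $g=x_*-x_0$ and $M=500L$, and define
\begin{align}
\Theta&=\dot g+\sqrt{2\dot g^2+4Mg},\\
\chi&=\frac{\partial\Theta}{\partial\dot g}=1+\frac{2\dot g}{\sqrt{2\dot g^2+4Mg}}<3 .
\end{align}
The ratio $\Theta/M$ is the classical minimal stopping time of a free particle under a force bounded by $M$, in the region $\chi\ge0$. We choose the feedback
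\begin{equation}
f=g+\Gamma\dot g-M+3M(1-2\chi)_+ ,
\end{equation}
which is locally Lipschitz for $g>0$. It is switched off for good as soon as $g\le0$, or $|f|\ge3M$, or $J$ or the protocol ends. It depends only on the past. While it acts,
\begin{equation}\label{g}
\ddot g=R_*-M+3M(1-2\chi)_+ ,
\end{equation}
where $R_*=F(x_*,t)-F(x_0,t)+g$. By Eq.~\eqref{admissible}, $0\le R_*\le R$ whenever $0\le g\le\Delta$.

We show in three steps that $x_*$ merges with $x_0$ on $\mathcal E$. Note first that, if $0<g\le3L/2$ and $\dot g\ge-9g$, then $\chi\ge1-9\sqrt{g/M}>\frac12$ and the last term of Eq.~\eqref{g} vanishes. By Eq.~\eqref{calm}, this is the case at the beginning of $J$.

\textit{The trajectory $x_*$ stays below $x_1$.} Let $d=\Delta-g$, which starts with $d=\dot d=0$. Whenever $\dot d+9d=0$ and $d\ge0$, we have $\dot g=\dot\Delta+9d\ge-9g$. Hence
\begin{align}
\ddot d+9\dot d&=R-R_*+M-\Delta-\Gamma\dot\Delta-81d\nonumber\\
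&\ge M-128L>0 .
\end{align}
The inequality $\dot d+9d\ge0$ is thus preserved, and so is $d\ge0$.

\textit{It cannot overshoot $x_0$.} The condition $\chi>0$ is equivalent to $\dot g+\sqrt{2Mg}>0$. If this quantity vanished with $g>0$, its derivative would be $\ddot g-M\ge M>0$. It therefore stays positive, and $g$ can only reach zero with $\dot g=0$.

\textit{It reaches $x_0$ in time.} Since $0<\chi<3$ and $\chi(1-2\chi)_+\le\frac18$,
\begin{equation}
\dot\Theta=-M+\chi(\ddot g+M)\le-\tfrac58M+3R .
\end{equation}
Initially $\Theta\le61L$, so that $\Theta\le100L-\frac58Ms$ after a time $s$. In particular $-\sqrt{2Mg}\le\dot g\le100L$, and $|f|$ stays below $3M$. As $\Theta>0$ while $g>0$, the gap closes before $s=\frac13$, inside $J$. From then on $x_*=x_0$.

\subsection{The bath can supply this force}

By Girsanov's theorem, the relative entropy of the law of $x_*$ with respect to that of $x_1$ is at most $\langle\int f^2dt\rangle/4\Gamma\le9QM^2/8$. A positive final position has probability at least $P(\mathcal E)\ge\frac14$ for $x_*$, and probability $\eps_1\le2\eps$ for $x_1$. Keeping only this event cannot increase the relative entropy, so that
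\begin{equation}
\frac14\ln\frac1{2\eps}-\ln2\le\frac98QM^2 .
\end{equation}
With Eq.~\eqref{L}, this gives $\ln(1/\eps)\le CQ\,[Q\Sigma+\ln(2+\tau)]$. Solving for $\Sigma$ and using Eq.~\eqref{secondlaw} proves Eq.~\eqref{price}.

\begin{thebibliography}{99}
\bibitem{Landauer} R. Landauer, IBM J. Res. Dev. \textbf{5}, 183 (1961).
\bibitem{Berut} A. B\'erut, A. Arakelyan, A. Petrosyan, S. Ciliberto, R. Dillenschneider, and E. Lutz, Nature \textbf{483}, 187 (2012).
\bibitem{Dago2021} S. Dago, J. Pereda, N. Barros, S. Ciliberto, and L. Bellon, Phys. Rev. Lett. \textbf{126}, 170601 (2021).
\bibitem{Ray2021} K. J. Ray, A. B. Boyd, G. W. Wimsatt, and J. P. Crutchfield, Phys. Rev. Research \textbf{3}, 023164 (2021), arXiv:2010.01152.
\bibitem{Ray2023} K. J. Ray and J. P. Crutchfield, Phys. Rev. Applied \textbf{19}, 014049 (2023), arXiv:2202.07122.
\bibitem{Tang} K. W. Tang, K. J. Ray, and J. P. Crutchfield, Momentum-driven reversible logic accelerates efficient irreversible universal computation, arXiv:2602.07683.
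\bibitem{DagoBellon} S. Dago and L. Bellon, Logical and thermodynamical reversibility: optimized experimental implementation of the NOT operation, Phys. Rev. E \textbf{108}, L022101 (2023), arXiv:2302.11908.
\bibitem{Aurell} E. Aurell, K. Gaw\k{e}dzki, C. Mej\'ia-Monasterio, R. Mohayaee, and P. Muratore-Ginanneschi, J. Stat. Phys. \textbf{147}, 487 (2012).
\bibitem{Dechant} A. Dechant and Y. Sakurai, Thermodynamic interpretation of Wasserstein distance, arXiv:1912.08405.
\bibitem{Sanders} J. Sanders, M. Baldovin, and P. Muratore-Ginanneschi, Optimal control of underdamped systems: an analytic approach, arXiv:2403.00679.
\bibitem{Klinger} J. Klinger and G. M. Rotskoff, Minimally dissipative multi-bit logical operations, arXiv:2506.24021.
\bibitem{Riechers} P. M. Riechers, A. B. Boyd, G. W. Wimsatt, and J. P. Crutchfield, Balancing error and dissipation in computing, arXiv:1909.06650.
\bibitem{Seifert} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).
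\bibitem{Ketterle} W. Ketterle and N. J. van Druten, Adv. At. Mol. Opt. Phys. \textbf{37}, 181 (1996).
\bibitem{Gomez} A. Gomez-Marin, T. Schmiedl, and U. Seifert, J. Chem. Phys. \textbf{129}, 024114 (2008).
\bibitem{Torrontegui} E. Torrontegui, S. Ib\'a\~nez, X. Chen, A. Ruschhaupt, D. Gu\'ery-Odelin, and J. G. Muga, Phys. Rev. A \textbf{83}, 013415 (2011).
\bibitem{Baesens} C. Baesens and R. S. MacKay, Nonlinearity \textbf{17}, 567 (2004).
\bibitem{Rice} S. O. Rice, Bell Syst. Tech. J. \textbf{24}, 46 (1945).
\bibitem{Mattingly} J. C. Mattingly, A. M. Stuart, and D. J. Higham, Stoch. Process. Appl. \textbf{101}, 185 (2002).
\bibitem{McKean} H. P. McKean, J. Math. Kyoto Univ. \textbf{2}, 227 (1963).
\bibitem{Guillin} A. Guillin and F.-Y. Wang, J. Differential Equations \textbf{253}, 20 (2012).
\bibitem{Gross} L. Gross, Am. J. Math. \textbf{97}, 1061 (1975).
\end{thebibliography}

\end{document}
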